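\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\g}{\gamma}
\newcommand{\om}{\omega}
\renewcommand{\tilde}{\widetilde}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{The finiteness principle for curves in Carnot groups of higher step}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{58C25, 53C17}
\keywords{Finiteness principle; Whitney extension theorem; Carnot group}

\begin{document}

\begin{abstract}
Let $\g$ map a subset of $\R$ into a Carnot group. We ask whether the existence of a horizontal $C^{m,\om}$ extension of $\g$ can be detected on subsets of bounded cardinality. For $m=1$, we show that three points suffice in every Carnot group of step 3. On the other hand, no number of points suffices in a certain group of step 3 when $m\ge2$, or in a certain group of step 4 when $m=1$. We thereby determine all pairs $(m,s)$ for which the finiteness principle holds in every Carnot group of step $s$.
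\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\G$ be a Carnot group, $m$ a positive integer, and $\om$ a modulus of continuity. Given a compact set $K\subseteq\R$ and a map $\g:K\to\G$, write $\|\g\|_K$ for the infimum of the $C^{m,\om}$ seminorms of the horizontal curves which extend $\g$, and set
\[
M_N(\g)=\sup\{\|\g\|_X : X\subseteq K,\ \#X\le N\}.
\]
(Precise definitions are in Section~\ref{s-prelim}.) This paper concerns the following problem.

\smallskip
\noindent\textbf{The finiteness problem in $\G$.} Is there a number $N$ such that, for every $K$ and $\g$, the condition $M_N(\g)<\infty$ implies that $\g$ has a horizontal $C^{m,\om}$ extension?
\smallskip

If so, we say that the \emph{finiteness principle for $C^{m,\om}$} holds in $\G$. For $\G=\R$, it holds with $N=m+2$ by a theorem of Whitney \cite{Wh}, as reformulated by Brudnyi and Shvartsman \cite{BS}. Fefferman \cite{Fe} established finiteness principles for real valued functions on subsets of $\R^n$.

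The study of the problem for nonabelian targets began with Zimmerman \cite{Zi}. He considered the first Heisenberg group and sets with finitely many isolated points, and he obtained an extension of class $C^{m,\sqrt\om}$. Pinamonti, Speight, and Zimmerman \cite{PSZ2} removed this loss of regularity. Both results rest on extension theorems in which the derivatives are prescribed on $K$ \cite{PSZ1,SZ1}, and Shibahara \cite{Sh} proved a theorem of that type in free groups of step 2. Another solution of the $C^1$ problem in the Heisenberg group was recently given by Drake, Israel, and Zimmerman \cite{DIZ}.

In step 3 one meets rigid curves \cite{BH}, and much less is known. Juillet and Sigalotti \cite{JS} showed that the direct analogue of Whitney's $C^1$ theorem with prescribed derivatives holds exactly in the \emph{pliable} groups. The Engel group is not one of these. Speight and Zimmerman \cite{SZ2} extended data whose derivatives lie in pliable directions, but free groups of step at least 3 have no nonzero pliable direction \cite{SZ3}. To our knowledge, the finiteness problem has not been decided in any group of step at least 3.

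We prove the following classification.

\begin{theorem}\label{t-main}
Fix positive integers $m,s$ and a modulus of continuity $\om$. The finiteness principle for $C^{m,\om}$ holds in every Carnot group of step $s$ if and only if $s\le2$ or $(m,s)=(1,3)$.
\end{theorem}

The positive half is quantitative and places no restriction on $K$.

\begin{theorem}\label{t-pos}
Suppose that $\G$ has step $3$ and $m=1$, or that $\G$ has step at most $2$. There is a constant $C$, depending only on $\G$ and $m$, such that
\[
\|\g\|_K\le C\,M_{3m}(\g)
\]
for every $\om$, every $K\subseteq\R$, and every $\g:K\to\G$.
\end{theorem}

For $m=1$ the number $3$ is optimal, since any two values on a horizontal line can be interpolated with seminorm zero. The substance of the theorem is in step 3. The case of step 2 is short and is included because the classification needs it. We have not tried to optimize the number $3m$ there.

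Since $C$ is independent of $\om$, we also obtain a description of the restrictions of $C^1$ horizontal curves. It requires no pliability, so it applies in the Engel group and in all free groups of step 3.

\begin{theorem}\label{t-C1}
Suppose $\G$ has step at most $3$, $K\subseteq\R$ is compact, and $\g:K\to\G$. Then $\g$ extends to a $C^1$ horizontal curve if and only if the restrictions of $\g$ to sets of at most three points have $C^1$ horizontal extensions whose horizontal velocities are uniformly equicontinuous on $[\min K,\max K]$.
\end{theorem}

In the remaining cases, a single map defeats every $N$.

\begin{theorem}\label{t-neg}
There are Carnot groups $\G_3$ and $\G_4$, of steps $3$ and $4$, with the following property. Let $\G=\G_3$ if $m\ge2$, and let $\G=\G_4$ if $m=1$. For every $\om$, there are a compact set $K\subseteq[0,1]$ and a map $\g:K\to\G$ such that $M_N(\g)<\infty$ for all $N$, although $\g$ has no horizontal $C^{m,\om}$ extension.
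\end{theorem}

Our starting point is the central observation of \cite{Zi}. Two smooth curves with the same values at $m+1$ nearby points are so close to each other that the area/velocity condition in the Heisenberg group cannot tell them apart. The unknown derivatives may therefore be replaced by those of an interpolant. In a general group there is no single area to compare, so we recast the observation as a \emph{gluing condition}: one can pass from one such curve to the other, with bounded seminorm, without moving the endpoint of the lift. In step 3, we verify this near a rigid line by constructing a curve whose moments are the averages of those of the two given curves.

We also use some familiar devices. Corrections orthogonal to polynomials appear in \cite{PSZ1,Sh}, and the use of rapid oscillations to produce brackets is standard in control theory \cite{SL}. The counterexamples exploit the sign of a quadratic integral, which is the source of rigidity in \cite{BH,Sp}. We use that sign to force the derivatives at consecutive points of $K$ to be nearly equal along an arbitrarily long chain.

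Theorem~\ref{t-main} classifies steps rather than individual groups. In particular, we leave the following open.

\begin{question}
Does the finiteness principle for $C^{m,\om}$ hold in the Engel group when $m\ge2$?
\end{question}

Section~\ref{s-prelim} collects notation and standard facts. The gluing condition is introduced and verified in Section~\ref{s-glue}, and Section~\ref{s-chain} contains the construction behind the counterexamples. The four theorems above are proved in Section~\ref{s-proofs}.

\section{Preliminaries}\label{s-prelim}

A \emph{modulus of continuity} is a continuous, nondecreasing, concave function $\om:[0,\infty)\to[0,\infty)$ which vanishes exactly at $0$. We will often use that $\om(\lambda t)\le\max(1,\lambda)\om(t)$. In particular, if $\om(1)=1$, then $\om(t)\ge t$ on $[0,1]$. The notation $a\lesssim b$ means $a\le Cb$, where the dependence of $C$ is specified in each argument.

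\subsection{Carnot groups}
A Carnot group $\G$ of step $s$ is a connected, simply connected Lie group whose Lie algebra is $V_1\oplus\dots\oplus V_s$, where $[V_1,V_j]=V_{j+1}$, $V_s\ne0$, and $V_{s+1}=0$. Identify $V_1$ with Euclidean $\R^r$, and let $\pi:\G\to\R^r$ be the $V_1$ component of the logarithm. A $C^1$ curve $\Gamma$ is \emph{horizontal} if its left logarithmic derivative lies in $V_1$. This derivative is then the \emph{horizontal velocity} $(\pi\Gamma)'$.

Every $C^1$ curve $x:[a,b]\to\R^r$ has horizontal lifts $\Gamma$, and the increment
\[
E(x)=\Gamma(a)^{-1}\Gamma(b)
\]
does not depend on the lift. It is continuous in the $C^1$ topology and is unchanged by translations and increasing reparametrizations of $x$. Replacing $x$ by $\lambda x$ dilates $E(x)$ by $\lambda$.

Suppose $s\le3$, $x:[0,1]\to\R^r$, $x(0)=0$, and $x(1)=X$. The logarithm $\xi$ of the lift starting at the identity satisfies $\xi'=x'+\frac12[\xi,x']+\frac1{12}[\xi,[\xi,x']]$. An integration by parts gives
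\begin{equation}\label{e-end}
\log E(x)=X+\tfrac12S(x)+\tfrac14[S(x),X]+\tfrac13\int_0^1[x,[x,x']],\qquad S(x)=\int_0^1[x,x'].
\end{equation}

We will need one form of Chow's theorem \cite[Lemma 1.40]{FS}. For each compact subset of $\G$ there is a number $A$ such that every element of that set is a product of at most $A$ factors $\exp(X_j)$ with $X_j\in V_1$ and $|X_j|\le A$.

\subsection{Function spaces}
For a $C^m$ map $x$ from an interval into a Euclidean space, put
\[
\|x\|_\om=\sup_{a\ne b}\frac{|x^{(m)}(a)-x^{(m)}(b)|}{\om(|a-b|)}.
\]
The \emph{seminorm} of a horizontal curve $\Gamma:\R\to\G$ is $\|\pi\Gamma\|_\om$, and $\Gamma$ is of class $C^{m,\om}$ if this is finite. All exponential coordinates of $\Gamma$ are then of class $C^{m,\om}$ on bounded intervals, as one sees by integrating layer by layer. For $\g:K\to\G$ and $X\subseteq K$, we define
\[
\|\g\|_X=\inf\{\|\pi\Gamma\|_\om:\Gamma\text{ is horizontal and }\Gamma|_X=\g|_X\},
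\]
with $\inf\emptyset=\infty$. We write $\|\cdot\|_2$ for the $L^2$ norm and $\|\cdot\|_{C^k}$ for the largest supremum norm of the derivatives of orders $0,\dots,k$.

\subsection{Divided differences}
If $\#Y=m+1$, let $x[Y]$ be the $m$th divided difference of $x$ on $Y$. It depends only on $x|_Y$. By the Hermite--Genocchi formula \cite[Chapter 6]{IK},
\begin{equation}\label{e-HG}
m!\,x[Y]\text{ is an average of }x^{(m)}\text{ over }[\min Y,\max Y]
\end{equation}
with respect to a probability measure.

Suppose $x$ vanishes at $m+1$ points of an interval $W$. Rolle's theorem, applied to $e\cdot x$ for unit vectors $e$, gives
\begin{equation}\label{e-rolle}
|x^{(j)}|\le\|x\|_\om\,|W|^{m-j}\om(|W|)\quad\text{on }W,\qquad 0\le j\le m.
\end{equation}

\begin{lemma}\label{l-compact}
For any $K\subseteq\R$ and $\g:K\to\G$, we have $\|\g\|_K=\sup\{\|\g\|_X:X\subseteq K\text{ finite}\}$.
\end{lemma}

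\begin{proof}
We may assume that $K$ is infinite and that the supremum is less than some $M<\infty$. Fix $Y\subseteq K$ with $\#Y=m+1$. Consider the horizontal curves $\Gamma$ with $\|\pi\Gamma\|_\om\le M$ and $\Gamma=\g$ on $Y$. Apply \eqref{e-rolle} to the difference between $\pi\Gamma$ and its interpolation polynomial on $Y$. By the Arzel\`a--Ascoli theorem, these curves form a compact set for local $C^m$ convergence of $\pi\Gamma$. The closed subsets $\{\Gamma:\Gamma(t)=\g(t)\}$, $t\in K$, have the finite intersection property, so they have a common element.
\end{proof}

\section{The gluing condition}\label{s-glue}

\begin{definition}
We say that $\G$ satisfies the \emph{gluing condition of order $m$} if there is a constant $C$ with the following property. Suppose $\om(1)=1$ and $x,y:[0,1]\to\R^r$ satisfy
\[
\|x\|_\om\le1,\quad \|y\|_\om\le1,\quad \|x-y\|_{C^m}\le1,\quad x(0)=y(0)=0,\quad E(x)=E(y).
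\]
Then there is a curve $z:[0,1]\to\R^r$ with $\|z\|_\om\le C$, $E(z)=E(x)$, and
\[
z^{(j)}(0)=x^{(j)}(0),\qquad z^{(j)}(1)=y^{(j)}(1)\qquad\text{for }0\le j\le m.
\]
\end{definition}

Note that $x(1)=y(1)$. The difficulty is that no bound on $x'$ is assumed. Throughout this section, $\om(1)=1$, and $\chi$ is a fixed smooth function which equals $1$ on $(-\infty,\frac12]$ and $0$ on $[1,\infty)$.

\subsection{Gluing in step 2}

\begin{proposition}\label{p-two}
A Carnot group of step at most $2$ satisfies the gluing condition of every order.
\end{proposition}

\begin{proof}
Constants here depend only on $\G$ and $m$. Let $P$ be the Taylor polynomial of $x$ of degree $m$ at $0$. Then $x-P$ and $y-P$ have bounded $C^m$ norms and seminorms. Set
\[
z_0=P+\chi(4t)(x-P)+\chi(4-4t)(y-P)+v_0.
\]
Here $v_0$ is a linear combination of $m$ fixed functions in $C_c^\infty(\frac14,\frac12)$, with vector coefficients chosen so that $v=z_0-x$ is orthogonal to all polynomials of degree less than $m$. These coefficients are bounded, so $\|z_0\|_\om+\|v\|_{C^1}\lesssim1$. Since $v(0)=v(1)=0$ and $\int[v,P']=0$,
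\[
S(z_0)-S(x)=2\int_0^1[v,(x-P)']+\int_0^1[v,v'],
\]
and this is bounded.

For $1\le i<j\le r$, fix $\beta_{ij}\in C_c^\infty(\frac12,\frac34)$ with disjoint supports, orthogonal to all polynomials of degree less than $m$, and with $\|\beta_{ij}'\|_2=1$. Since $z_0=P$ on $(\frac12,\frac34)$, the curve
\[
z=z_0+\sum_{i<j}(c_{ij}\beta_{ij}'e_i+\beta_{ij}e_j)
\]
satisfies $S(z)=S(z_0)+2\sum c_{ij}[e_i,e_j]$. The brackets $[e_i,e_j]$ span $V_2$, so we can achieve $S(z)=S(x)$ with bounded $c_{ij}$. Then $E(z)=E(x)$ by \eqref{e-end}.
\end{proof}

\subsection{Moments of graphs}
In this subsection, $m=1$ and constants depend only on a dimension $d$. We write $\delta(\lambda)=\lambda\om(\lambda)$, so that $\delta(\lambda/L)\ge\delta(\lambda)/L^2$ for $L\ge1$.

Call a $1$-form \emph{quadratic} if its coefficients are polynomials of degree at most $2$. For a quadratic form $\zeta$ on $\R\times\R^d$ and $f\in C^1([0,1],\R^d)$, let $\langle\zeta,f\rangle$ be the integral of $\zeta$ along the graph $t\mapsto(t,f(t))$. Define
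\begin{align*}
L_i^0(f)&=\int_0^1f_i,\qquad L_i^1(f)=\int_0^1tf_i,\qquad Q_{ij}(f)=\int_0^1f_if_j,\\
A_{ij}^0(f)&=\int_0^1f_if_j',\qquad A_{ij}^1(f)=\int_0^1\left(tf_if_j'+\tfrac12f_if_j\right)\qquad(i<j),\\
T_{ipq}(f)&=\int_0^1f_if_pf_q'\qquad(i\le p\text{ and }i<q).
\end{align*}
We call these the \emph{moments} of $f$. \emph{Among functions with given values at $0$ and $1$, each $\langle\zeta,f\rangle$ is a constant plus a fixed linear combination of the moments.} Indeed, the terms $t^jf_i'$, and the terms $f_if_j'$ and $tf_if_j'$ with $i\ge j$, are handled by an integration by parts. A cubic term $f_af_bf_c'$ is in the list unless $c\le\min(a,b)$, and in that case we integrate the identity for $(f_af_bf_c)'$.

Given $0<\sigma_1\le\dots\le\sigma_d\le1$, define numbers $\ell_j,\lambda_j,\lambda_{qk}\in(0,1]$ by
\[
\delta(\ell_j)=\sigma_j\ell_j^{-1/2},\qquad \delta(\lambda_j)=\sigma_j,\qquad \delta(\lambda_{qk})=\sigma_q\ell_k^{-1/2}\quad(q\le k).
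\]
Observe that $\lambda_{qk}\le\ell_k$, with equality when $q=k$.

\begin{lemma}\label{l-size}
Suppose $H\ge1$, $\|f\|_\om\le H$, and $\|f_j\|_2\le2\sigma_j$ for all $j$. Then
\begin{gather}
|f_j|\lesssim H\delta(\ell_j),\qquad |f_j'|\lesssim H\om(\ell_j),\label{e-sup}\\
|A_{ij}^\nu(f)|\lesssim H\sigma_i\,\om(\lambda_j),\qquad |T_{ipq}(f)|\lesssim H\sigma_i\sigma_p\,\om(\lambda_{qk}),\label{e-AT}
\end{gather}
where $\nu\in\{0,1\}$ and $k=\max(p,q)$.
\end{lemma}

\begin{proof}
Let $J\subseteq[0,1]$ be an interval of length $\lambda$, and let $t\in J$. On $J$, the function $f_j$ is within $H\delta(\lambda)$ of its first order Taylor polynomial at $t$. By the equivalence of norms on the space of affine functions,
\[
|f_j(t)|+\lambda|f_j'(t)|\lesssim H\delta(\lambda)+\lambda^{-1/2}\|f_j\|_{L^2(J)}.
\]
Taking $\lambda=\ell_j$ gives \eqref{e-sup}. Covering $[0,1]$ by such intervals with overlap at most two gives, for any bounded $u$,
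\begin{equation}\label{e-weight}
\|uf_j'\|_2\lesssim H\om(\lambda)\|u\|_2+\lambda^{-1}\sigma_j\sup|u|.
\end{equation}
With $u=1$ and $\lambda=\lambda_j$, this yields $\|f_j'\|_2\lesssim H\om(\lambda_j)$. Since $\sigma_j\le\om(\lambda_j)$, the bound for $A_{ij}^\nu$ follows from the Cauchy--Schwarz inequality.

For $T_{ipq}$, it suffices to show that $\|f_pf_q'\|_2\lesssim H\sigma_p\om(\lambda_{qk})$. If $p\le q$, then $\lambda_{qk}=\ell_q$, and this follows from \eqref{e-sup}. If $p>q$, apply \eqref{e-weight} with $j=q$, $u=f_p$, and $\lambda=\lambda_{qp}$. Here $\sup|f_p|\lesssim H\sigma_p\ell_p^{-1/2}$ and $\lambda^{-1}\sigma_q\ell_p^{-1/2}=\om(\lambda)$.
\end{proof}

The next result is the core of the argument in step 3. Its proof shows that any constant multiple of the bounds in \eqref{e-AT} can be attained using only a small fraction of the available $L^2$ norm.

\begin{proposition}\label{p-avg}
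Suppose $\varphi,\tilde\varphi:[0,1]\to\R^d$ vanish at $0$ and $1$ and have seminorms at most $1$. There is a function $\psi:[0,1]\to\R^d$ which vanishes at $0$ and $1$ and satisfies $\psi'(0)=\varphi'(0)$, $\psi'(1)=\tilde\varphi'(1)$, $\|\psi\|_\om\lesssim1$, and
\[
\langle\zeta,\psi\rangle=\tfrac12\left(\langle\zeta,\varphi\rangle+\langle\zeta,\tilde\varphi\rangle\right)\quad\text{for every quadratic form }\zeta.
\]
\end{proposition}

\begin{proof}
\emph{Normalization.} Since $\varphi'$ has mean zero and oscillation at most $1$, we have $|\varphi|\le\frac12$, and likewise $|\tilde\varphi|\le\frac12$. Subtract from both functions the $L^2$ projection of $\frac12(\varphi+\tilde\varphi)$ onto the affine functions. This does not increase $\|\varphi\|_2^2+\|\tilde\varphi\|_2^2$. After a rotation of $\R^d$, we then have
\[
\Sigma:=\tfrac12\int_0^1\left(\varphi\varphi^{\mathsf T}+\tilde\varphi\tilde\varphi^{\mathsf T}\right)=\operatorname{diag}(\sigma_1^2,\dots,\sigma_d^2),\qquad 0\le\sigma_1\le\dots\le\sigma_d\le1.
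\]
These operations preserve the seminorms and the class of quadratic forms. If $\sigma_i=0$, then $\varphi_i=\tilde\varphi_i=0$, and we take $\psi_i=0$. We may thus assume $\sigma_1>0$, and Lemma~\ref{l-size} applies to $\varphi$ and $\tilde\varphi$ with $H=1$.

The two functions still have the same boundary values. It is therefore enough to find $\psi$ with $\|\psi\|_\om\lesssim1$ which equals $\varphi$ near $0$, equals $\tilde\varphi$ near $1$, and has as its moments the averages of those of $\varphi$ and $\tilde\varphi$. We call these averages the \emph{targets}. The target of each $L_i^\nu$ is $0$, and the target of the matrix $Q$ is $\Sigma$.

\smallskip
\emph{Building blocks.} Fix $b,\kappa\in C_c^\infty(0,1)$, both orthogonal to $1$ and $t$, with $\|b'\|_2=1$ and $\kappa=1$ on $[\frac13,\frac23]$. For a positive integer $n$, let
\[
\beta_n(t)=\sum_{j=n}^{2n-1}b(3nt-j),\qquad \alpha_n=\frac{\beta_n'}{3n}.
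\]
These are supported in $[\frac13,\frac23]$, orthogonal to $1$ and $t$, and bounded in $L^2$ independently of $n$. Moreover,
\[
\int\alpha_n\beta_n=0,\qquad \alpha_n\beta_n'\ge0,\qquad \int\alpha_n\beta_n'=n.
\]
For an interval $J=[c,c+\mu]$, write $F^J(t)=\mu^{-1/2}F((t-c)/\mu)$. If a function has first and second derivatives bounded by $B/\lambda$ and $B/\lambda^2$, then its seminorm is at most $2B/\delta(\lambda)$. Hence
\begin{equation}\label{e-blocks}
\|\alpha_n^J\|_\om+\|\beta_n^J\|_\om\lesssim\frac{\mu^{-1/2}}{\delta(\mu/n)},\qquad \|\kappa^J\|_\om\lesssim\frac{\mu^{-1/2}}{\delta(\mu)}.
\end{equation}

We build $\psi$ as a sum of pieces with disjoint supports, so that their moments add. The number of pieces depends only on $d$. For each piece after Step 1, reserve in advance its own subinterval of $[\frac14,\frac34]$ of length $\mu_0=\mu_0(d)$, located as required in Step 4.

Steps 1--4 involve a parameter $\eta\in(0,\frac14)$. The $i$th component of each piece in those steps has $L^2$ norm $\lesssim\eta\sigma_i$, with a constant independent of $\eta$ and of all later choices. We fix $\eta=\eta(d)$ now, so small that every partial sum $\psi$ in Steps 1--4 satisfies
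\begin{equation}\label{e-budget}
\|\psi_i\|_2\le\sigma_i/\sqrt d\qquad\text{for all }i.
\end{equation}

\smallskip
\emph{Step 1: the ends.} Begin with
\[
\psi_i(t)=\chi\left(\frac{t}{\eta^2\ell_i}\right)\varphi_i(t)+\chi\left(\frac{1-t}{\eta^2\ell_i}\right)\tilde\varphi_i(t).
\]
By \eqref{e-sup}, $\|\psi_i\|_2\lesssim\eta\ell_i^{1/2}\delta(\ell_i)=\eta\sigma_i$. Over a distance $h\le\ell_i$, the product rule and \eqref{e-sup} show that $\psi_i'$ changes by at most a constant multiple of $\om(h)+h\om(\ell_i)/\ell_i\le2\om(h)$. For $h>\ell_i$, we use $|\psi_i'|\lesssim\om(\ell_i)$. Thus $\|\psi\|_\om\lesssim1$.

\smallskip
\emph{Step 2: the linear moments.} At this point $|L_i^\nu(\psi)|\lesssim\eta\sigma_i$. In a reserved interval, fix two smooth bumps which are dual to $1$ and $t$. Add multiples of them to each $\psi_i$, with coefficients of size $\lesssim\eta\sigma_i$, to make every $L_i^\nu$ vanish. All later pieces are orthogonal to $1$ and $t$.

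\smallskip
\emph{Step 3: the cubic moments.} Fix $(i,p,q)$ with $i\le p$ and $i<q$, and write $k=\max(p,q)$ and $\lambda=\lambda_{qk}$. By Lemma~\ref{l-size}, $T_{ipq}(\psi)$ differs from its target by $\lesssim\sigma_i\sigma_p\om(\lambda)$.

For $M\ge1/\mu_0$, set $\mu=\ell_k/M$ and $n=\lceil\ell_k/\lambda\rceil$. Given $\theta\in[-1,1]$, add four pieces
\begin{equation}\label{e-cubic}
\eta\left(\epsilon_1\theta\sigma_i\,\alpha_n^Je_i+\epsilon_2\sigma_p\,\kappa^Je_p+\epsilon_3\sigma_q\,\beta_n^Je_q\right)
\end{equation}
on four intervals $J$ of length $\mu$, one for each choice of signs with $\epsilon_1\epsilon_2\epsilon_3=1$. We allow $p=i$ or $p=q$.

Expand the contribution of these pieces to a cubic moment $T_{abc}$. Upon summing over the signs, only the terms containing each of $\alpha_n,\kappa,\beta_n$ exactly once survive. There are three kinds.
\begin{itemize}
\item If the derivative falls on $\kappa$, the term vanishes, because $\kappa$ is constant on the support of $\alpha_n$.
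\item If it falls on $\alpha_n$, then $c=i$ and $a\in\{p,q\}$. This contradicts $a<c$.
\item If it falls on $\beta_n$, then $(a,b,c)=(i,p,q)$.
\end{itemize}
Thus $T_{ipq}$ is the only cubic moment which changes. It changes by $\theta D$, where
\[
D\ge\eta^3\sigma_i\sigma_p\sigma_q\,n\mu^{-3/2}\ge\eta^3M^{3/2}\sigma_i\sigma_p\,\frac{\sigma_q\ell_k^{-1/2}}{\lambda}=\eta^3M^{3/2}\sigma_i\sigma_p\,\om(\lambda).
\]
For $M=M(d)$ large enough, we can choose $\theta$ so that $T_{ipq}$ meets its target.

We have $\mu/n\ge\lambda/(2M)$, $\sigma_i\le\sigma_q$, and $\sigma_p\le\sigma_k$. By \eqref{e-blocks}, the seminorm of \eqref{e-cubic} is at most a constant multiple of
\[
M^{5/2}\left(\frac{\sigma_q\ell_k^{-1/2}}{\delta(\lambda)}+\frac{\sigma_k\ell_k^{-1/2}}{\delta(\ell_k)}\right)=2M^{5/2}.
\]
We carry this out for every triple, with the same $M$. The resulting $\psi$ still satisfies $\|\psi\|_\om\lesssim1$.

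\smallskip
\emph{Step 4: the areas.} Fix $i<j$. By Lemma~\ref{l-size}, applied to the current $\psi$, the moments $A_{ij}^0$ and $A_{ij}^1$ differ from their targets by $\lesssim\sigma_i\om(\lambda_j)$. For $M'\ge1$, set $n=\lceil M'/\lambda_j\rceil$. Given $\theta\in[-1,1]$, consider a pair of pieces
\[
\pm\eta\left(\theta\sigma_i\,\alpha_n^Je_i+\sigma_j\,\beta_n^Je_j\right),
\]
one with each sign, on two reserved intervals $J$ of length $\mu_0$. Their cubic moments cancel, and they do not affect $A_{ab}^\nu$ unless $(a,b)=(i,j)$. They change $A_{ij}^0$ by $\theta D'$, where
\[
D'=2\eta^2\sigma_i\sigma_jn/\mu_0\ge\eta^2M'\sigma_i\,\om(\lambda_j).
\]
Since $\int\alpha_n\beta_n=0$ and $\alpha_n\beta_n'\ge0$, they change $A_{ij}^1$ by $c\,\theta D'$. Here $c$ is independent of $\theta$ and lies in the convex hull of the two intervals.

Use one such pair in $[\frac14,\frac38]$ and another in $[\frac58,\frac34]$. The two values of $c$ differ by at least $\frac14$. For $M'=M'(d)$ large enough, we can therefore choose the two values of $\theta$ so that both $A_{ij}^0$ and $A_{ij}^1$ meet their targets. We have $\mu_0/n\ge\mu_0\lambda_j/(2M')$ and $\sigma_i\le\sigma_j=\delta(\lambda_j)$, so these pieces have bounded seminorms by \eqref{e-blocks}. We carry this out for every $i<j$.

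\smallskip
\emph{Step 5: the quadratic moments.} By \eqref{e-budget}, for any $\xi\in\R^d$,
\[
\int_0^1(\xi\cdot\psi)^2\le\frac1d\Big(\sum_i|\xi_i|\sigma_i\Big)^2\le\xi\cdot\Sigma\xi.
\]
Hence $\Sigma-Q(\psi)$ is positive semidefinite and bounded by the identity. Write it as $\sum_{a=1}^dv_av_a^{\mathsf T}$ with $|v_a|\le1$. For each $a$, add the piece $F_av_a$, where $F_a=b^J/\|b\|_2$ on a new reserved interval $J$. This adds $v_av_a^{\mathsf T}$ to $Q$. No other moment changes, because
\[
\int F_aF_a'=\int\left(tF_aF_a'+\tfrac12F_a^2\right)=\int F_a^2F_a'=0.
\]
Every moment now meets its target, and $\|\psi\|_\om\lesssim1$.
\end{proof}

\subsection{Gluing in step 3}

\begin{proposition}\label{p-three}
A Carnot group of step $3$ satisfies the gluing condition of order $1$.
\end{proposition}

\begin{proof}
Constants here depend only on $\G$. Put $X=x(1)=y(1)$ and $V=|X|$. Since $x'$ and $y'$ have mean $X$ and oscillation at most $1$, both stay within distance $1$ of $X$.

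Suppose first that $V\le4$. Define
\[
z(t)=t\chi(4t)x'(0)\ \text{ on }[0,\tfrac14],\qquad z(t)=X+(t-1)\chi(4-4t)y'(1)\ \text{ on }[\tfrac34,1].
\]
The increment $E(z|_{[0,1/4]})^{-1}E(x)E(z|_{[3/4,1]})^{-1}$ which is required on $[\frac14,\frac34]$ lies in a compact set depending only on $\G$. By Chow's theorem, it is the increment of a polygonal path from $0$ to $X$ with a bounded number of edges of bounded length. Parametrize this path smoothly, with zero velocity near each vertex. The resulting curve $z$ has a bounded second derivative, so $\|z\|_\om\lesssim1$.

Now suppose $V>4$, and choose orthonormal coordinates in which $X=Ve_1$. We may write
\[
x=(V\tau,\varphi\circ\tau),\qquad y=(V\tilde\tau,\tilde\varphi\circ\tilde\tau),
\]
where $\tau$ and $\tilde\tau$ are increasing diffeomorphisms of $[0,1]$ whose derivatives are within $1/V$ of $1$ and whose seminorms are at most $1/V$. The functions $\varphi,\tilde\varphi:[0,1]\to\R^{r-1}$ vanish at $0$ and $1$. If $x_\perp$ denotes the last $r-1$ components of $x$, then $\varphi'=(x_\perp'/\tau')\circ\tau^{-1}$. Hence $\|\varphi\|_\om\lesssim1$, and likewise $\|\tilde\varphi\|_\om\lesssim1$.

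Apply Proposition~\ref{p-avg} after dividing both functions by a constant, and multiply back to obtain $\psi$. Since $\psi'$ has mean zero, $|\psi'|\le\|\psi\|_\om\lesssim1$. Let
\[
\tau_*(t)=t+(\tau'(0)-1)\,t(1-t)^2-(\tilde\tau'(1)-1)\,t^2(1-t).
\]
Then $|\tau_*'-1|\le2/V$ and $|\tau_*''|\lesssim1/V$, and $\tau_*$ has the derivative of $\tau$ at $0$ and that of $\tilde\tau$ at $1$. The curve $z=(V\tau_*,\psi\circ\tau_*)$ therefore has the required boundary data and satisfies $\|z\|_\om\lesssim1$.

Line integrals do not depend on the parametrization, and multiplying the first coordinate by $V$ preserves the class of quadratic forms. So the integral of any quadratic form along $z$ is the average of its integrals along $x$ and $y$. By \eqref{e-end},
\[
\log E(z)=\tfrac12\left(\log E(x)+\log E(y)\right)=\log E(x).\qedhere
\]
\end{proof}

\section{An obstruction to gluing}\label{s-chain}

\subsection{The groups $\G_3$ and $\G_4$}
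Give $\R^{14}$ the coordinates $u_k,f_j,g,p_{jk},q_{jk},z$, where $j,k\in\{1,2\}$, and consider the vector fields
\[
X_k=\partial_{u_k}+\sum_j\left(f_j\partial_{p_{jk}}+f_j^2\partial_{q_{jk}}\right),\qquad Y_j=\partial_{f_j},\qquad Z=\partial_g+(f_1+f_2)\partial_z.
\]
Their nonzero iterated brackets are, up to sign,
\[
[Y_j,X_k]=\partial_{p_{jk}}+2f_j\partial_{q_{jk}},\qquad [Y_j,Z]=\partial_z,\qquad [Y_j,[Y_j,X_k]]=2\partial_{q_{jk}}.
\]
The five fields are homogeneous of degree one for the weights $1$ on $u_k,f_j,g$, $2$ on $p_{jk},z$, and $3$ on $q_{jk}$. They generate a Lie algebra of dimension $14$ which spans the tangent space at every point. They are therefore the horizontal left invariant fields of a Carnot group structure on $\R^{14}$; see \cite[Section 4.2]{BLU}. This is $\G_3$, and its layers have dimensions $5,5,4$. A curve in $\G_3$ is horizontal exactly when
\begin{equation}\label{e-horiz}
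p_{jk}'=f_ju_k',\qquad q_{jk}'=f_j^2u_k',\qquad z'=(f_1+f_2)g'.
\end{equation}

To define $\G_4$, replace the coordinates $u_1,u_2$ by a single coordinate $u$, and replace $X_1,X_2$ by
\[
X=\partial_u+\sum_{j,k}u^{k-1}\left(f_j\partial_{p_{jk}}+f_j^2\partial_{q_{jk}}\right).
\]
Now $p_{jk}$ has weight $k+1$ and $q_{jk}$ has weight $k+2$. The higher layers are spanned by
\[
[Y_j,X],\ \partial_z;\qquad \partial_{p_{j2}}+2f_j\partial_{q_{j2}},\ \partial_{q_{j1}}+u\partial_{q_{j2}};\qquad \partial_{q_{j2}}.
\]
We obtain a Carnot group on $\R^{13}$ with layers of dimensions $4,3,4,2$. Its horizontal curves are again described by \eqref{e-horiz}, with the convention $u_1=u$ and $u_2=u^2/2$.

\subsection{Chains of constraints}
Fix an integer $n\ge2$. For $v\in C_c^\infty(0,1)$, extended by zero, set
\[
F_1(t)=\sum_{i=1}^{n-1}(-1)^iv(t-i),\qquad F_2(t)=\sum_{i=1}^{n-1}(-1)^iv(i-t),
\]
and for $1\le i\le n$ let
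\[
\Lambda_i(\Psi)=\int_{i-1}^i(F_1+F_2)\Psi'.
\]
If $v$ is close to a unit mass at $0$, then $\Lambda_i(\Psi)$ is close to
\begin{equation}\label{e-ideal}
(-1)^i(y_i-y_{i-1}),\qquad\text{where }y_i=\Psi'(i)\text{ for }0<i<n\text{ and }y_0=y_n=0.
\end{equation}
Put $d_1=1$ and $d_2=\dots=d_n=0$. The quantities \eqref{e-ideal} cannot equal $d_i$ for all $i$, since their alternating sum vanishes. The next lemma says that this obstruction disappears when two adjacent equations are merged. It also says that the obstruction cannot be avoided by changing $F_1$ and $F_2$.

\begin{lemma}\label{l-chain}
Given $n\ge2$ and a modulus of continuity $\varpi$, there are $v\in C_c^\infty(0,1)$ and $\varepsilon>0$ for which the following hold.
\begin{enumerate}
\item There is a function $\Psi_0\in C_c^\infty(0,n)$ which vanishes at the integers and satisfies $\Lambda_i(\Psi_0)=d_i$ for all $i$.
\item For each $1\le j\le n-1$, there is a function $\Psi_j\in C_c^\infty(0,n)$ which vanishes at the integers and satisfies $\|\Psi_j\|_{C^{m+1}}\le C(m)$ and
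\[
\Lambda_j(\Psi_j)+\Lambda_{j+1}(\Psi_j)=d_j+d_{j+1},\qquad \Lambda_i(\Psi_j)=d_i\quad\text{for }i\ne j,j+1.
\]
\item Suppose $U_1,U_2,\Phi_1,\Phi_2,\Psi\in C^1([0,n])$ satisfy
\[
|U_k'-t^{k-1}|\le\varepsilon,\qquad |\Psi'|\le n,\qquad |\Psi'(a)-\Psi'(b)|\le n\varpi(|a-b|),
\]
and suppose that
\begin{equation}\label{e-same}
\int_{i-1}^i\Phi_j^\nu U_k'=\int_{i-1}^iF_j^\nu\,t^{k-1}\qquad\text{for all }i\text{ and all }j,k,\nu\in\{1,2\}.
\end{equation}
Then $\int_{i-1}^i(\Phi_1+\Phi_2)\Psi'\ne d_i$ for some $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\ell\in(0,1)$, let $\rho(t)=c/(t+\ell)$ on $[0,1]$, where $c=1/\log(1+1/\ell)$. This is a probability density which converges weakly to the unit mass at $0$ as $\ell\to0$. We first take $\ell$ small, then take $v\ne0$ close to $\rho$ in $L^2(0,1)$, and finally take $\varepsilon<\frac12$ small. In particular, we require
\begin{equation}\label{e-conc}
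\int_0^1\rho\,\varpi\le\frac1{8n^2}.
\end{equation}

(1) The function $F_1+F_2$ is not constant on $(0,1)$, so we may take $\Psi_0\in C_c^\infty(0,1)$.

(2) Fix $\Theta\in C_c^\infty(-\frac12,\frac12)$ with $\Theta(0)=0$ and $\Theta'(0)=1$. We look for $\Psi_j$ in the form $\sum_{i=1}^{n-1}y_i\Theta(t-i)$. This gives $n-1$ linear equations in $n-1$ unknowns. If each $\Lambda_i$ is replaced by \eqref{e-ideal}, the system has exactly one solution, namely
\[
y_i=-1\quad(i<j),\qquad y_j=-\tfrac12,\qquad y_i=0\quad(i>j).
\]
When $\ell$ and $\|v-\rho\|_2$ are small, the true matrix is as close as we like to this invertible one. The true system then has a solution with all $|y_i|\le2$.

(3) Define $R_j$ as we defined $F_j$, but with $\rho\mathbf 1_{(0,1)}$ in place of $v$. We claim that
\begin{equation}\label{e-close}
\|\Phi_j-R_j\|_{L^2(I)}\le\frac1{8n^2}\qquad\text{on each }I=[i-1,i].
\end{equation}
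Since $U_1'\ge\frac12$, condition \eqref{e-same} gives $\int_I\Phi_j^2\le2\int_IF_j^2$. If $F_j=0$ on $I$, then $\Phi_j=R_j=0$ there. Otherwise $R_j=\pm c/w$ on $I$, where $w$ is $\ell$ plus the distance to one of the endpoints of $I$. Thus $w$ is affine, $\ell\le w\le2$, and
\begin{equation}\label{e-square}
\int_Iw(\Phi-R_j)^2=\int_Iw\Phi^2\mp2c\int_I\Phi+\int_IwR_j^2\qquad\text{for every }\Phi\in L^2(I).
\end{equation}
By \eqref{e-same} and the $L^2$ bound on $\Phi_j$, the integrals $\int_I\Phi_j^\nu t^{k-1}$ and $\int_IF_j^\nu t^{k-1}$ differ by $O(\varepsilon)$, with a constant depending only on $v$. Comparing \eqref{e-square} for $\Phi=\Phi_j$ and for $\Phi=F_j$, we find
\[
\ell\,\|\Phi_j-R_j\|_{L^2(I)}^2\le\int_Iw(F_j-R_j)^2+O(\varepsilon)\le2\|v-\rho\|_2^2+O(\varepsilon),
\]
where the constant now depends on $n$, $\ell$, and $v$. Our order of choices therefore gives \eqref{e-close}.

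By \eqref{e-close}, replacing $\Phi_j$ by $R_j$ changes $\int_I\Phi_j\Psi'$ by at most $1/(8n)$. By \eqref{e-conc}, replacing $R_j$ by the corresponding signed unit mass at an endpoint changes it by at most another $1/(8n)$. Hence $\int_I(\Phi_1+\Phi_2)\Psi'$ is within $1/(2n)$ of \eqref{e-ideal}, and
\[
\left|\sum_{i=1}^n(-1)^i\int_{i-1}^i(\Phi_1+\Phi_2)\Psi'\right|\le\frac12.
\]
Since $\sum_i(-1)^id_i=-1$, this proves (3).
\end{proof}

\section{Proofs of the main theorems}\label{s-proofs}

\subsection{The finiteness principle}
In view of Propositions~\ref{p-two} and~\ref{p-three}, Theorem~\ref{t-pos} is a consequence of the following.

\begin{theorem}
If $\G$ satisfies the gluing condition of order $m$, then $\|\g\|_K\le CM_{3m}(\g)$ for all $\om$, $K$, and $\g$, where $C$ depends only on $\G$ and $m$.
\end{theorem}

\begin{proof}
By Lemma~\ref{l-compact}, we may assume that $K$ is finite and $\#K>3m$. After a dilation, it suffices to show that $M_{3m}(\g)<1$ implies $\|\g\|_K\lesssim1$.

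Call the closed interval between two consecutive points of $K$ a \emph{gap}, and call a union of $m$ consecutive gaps a \emph{window}. In each window, select a longest gap. List the selected gaps from left to right as $I_1,\dots,I_n$, and for each $I_k$ fix a window $W_k$ in which it was selected. Then $W_k$ contains $m+1$ points of $K$, and $|W_k|\le m|I_k|$.

Removing the interiors of the selected gaps from $\R$ leaves closed intervals $B_0,\dots,B_n$, some of which may be single points. None of them contains a window, so each contains at most $m$ points of $K$. Put $W_0=W_{n+1}=\emptyset$ and
\[
X_k=K\cap(W_k\cup B_k\cup W_{k+1}).
\]
Each of the two windows has at most $m$ points of $K$ outside $B_k$, so $\#X_k\le3m$. Choose a horizontal curve $\Gamma_k$ which agrees with $\g$ on $X_k$ and whose projection $x_k=\pi\Gamma_k$ satisfies $\|x_k\|_\om\le1$.

Write $I_k=[a,a+h]$. The curves $x_{k-1}$ and $x_k$ agree at the $m+1$ points of $K\cap W_k$. By \eqref{e-rolle},
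\[
|(x_k-x_{k-1})^{(j)}|\le C_0h^{m-j}\om(h)\quad\text{on }I_k,\qquad C_0=2m^{m+1}.
\]
Also, both curves have the increment $\g(a)^{-1}\g(a+h)$ on $I_k$. The gluing condition therefore applies to the two curves
\[
t\mapsto\frac{x_i(a+ht)-x_i(a)}{C_0h^m\om(h)},\qquad i=k-1,k,
\]
with the modulus $t\mapsto\om(ht)/\om(h)$. Scaling back gives a curve $z_k$ on $I_k$ with the same increment and with $\|z_k\|_\om\lesssim1$. It agrees to order $m$ with $x_{k-1}$ at $a$ and with $x_k$ at $a+h$.

Define $x=x_k$ on $B_k$ and $x=z_k$ on $I_k$. Then $x\in C^m(\R,\R^r)$, and the lift of $x$ through $\g(\min K)$ extends $\g$. It remains to estimate $|x^{(m)}(a)-x^{(m)}(b)|$ for arbitrary $a<b$.

If $[a,b]$ contains at most $m+1$ points of $K$, these cut it into at most $m+2$ intervals, and $x$ has bounded seminorm on each. Thus the oscillation of $x^{(m)}$ on $[a,b]$ is $\lesssim\om(b-a)$.

Otherwise, let $Y$ and $Y'$ consist of the first and the last $m+1$ points of $K\cap[a,b]$. The previous case and \eqref{e-HG} give
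\[
|x^{(m)}(a)-m!\,x[Y]|+|x^{(m)}(b)-m!\,x[Y']|\lesssim\om(b-a).
\]
We can pass from $Y$ to $Y'$ by exchanging one point at a time, in at most $m+1$ steps. Each step involves $m+2\le3m$ points of $K\cap[a,b]$, on which $x$ agrees with a curve of seminorm at most $1$. Applying \eqref{e-HG} to that curve shows that the step changes $m!\,x[\,\cdot\,]$ by at most $\om(b-a)$. Hence $\|x\|_\om\lesssim1$.
\end{proof}

\subsection{Curves of class $C^1$}
We next prove Theorem~\ref{t-C1}.

\begin{proof}
For necessity, use the given extension for every subset. For sufficiency, restrict the given curves to $[\min K,\max K]$ and continue them with constant horizontal velocity. Let $\om_0(t)$ be the supremum of the oscillations of all these velocities over intervals of length $t$. Then $\om_0$ is finite, nondecreasing, and subadditive, and $\om_0(t)\to0$ as $t\to0$. Thus
\[
\om(t)=t+\inf_{h>0}\left(1+\frac th\right)\om_0(h)
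\]
is a modulus of continuity with $\om\ge\om_0$. For this modulus and $m=1$, we have $M_3(\g)\le1$, and Theorem~\ref{t-pos} provides the extension.
\end{proof}

\subsection{Failure of the finiteness principle}
We now prove Theorem~\ref{t-neg}.

\begin{proof}
\emph{The set.} For each $n\ge m+1$, we choose a length $h_n\le2^{-n-1}/n$ and apply Lemma~\ref{l-chain}, obtaining $\varepsilon_n$, $F_j^{(n)}$, and $\Psi_j^{(n)}$. The order of these choices depends on $m$.
\begin{itemize}
\item If $m\ge2$, first apply the lemma with $\varpi(t)=t$. Then take $h_n$ so small that $n\om(h_n)\le\varepsilon_n$.
\item If $m=1$, first set $h_n=2^{-n-1}/n$. Then apply the lemma with $\varpi(t)=\om(h_nt)/\om(h_n)$.
\end{itemize}
Put $a_n=2^{-n}$ and $\delta_n=h_n^m\om(h_n)$. The intervals $B_n=[a_n,a_n+nh_n]$ are disjoint, and
\[
K=\{0\}\cup\{a_n+ih_n:n\ge m+1,\ 0\le i\le n\}
\]
is compact.

For $\Phi\in C_c^\infty(0,n)$, write $\mathcal T_n\Phi(t)=\delta_n\Phi((t-a_n)/h_n)$. If $\|\Phi\|_{C^{m+1}}\le A$, then $(\mathcal T_n\Phi)^{(m)}$ changes by at most $A\om(h_n)\min(2,h/h_n)\le2A\om(h)$ over a distance $h$. The supports are disjoint and $h_n\to0$, so for any sequence $\Phi^{(n)}\in C_c^\infty(0,n)$,
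\begin{equation}\label{e-sum}
\Big\|\sum_n\mathcal T_n\Phi^{(n)}\Big\|_\om\le4\sup_n\|\Phi^{(n)}\|_{C^{m+1}}.
\end{equation}

\smallskip
\emph{The map.} Choose $\eta_n\in(0,1]$ so that $\eta_n\|F_j^{(n)}\|_{C^{m+1}}\le1$ for $j=1,2$. Let $\Gamma^*$ be the horizontal curve with $\Gamma^*(0)=0$ and
\[
u_1=t,\qquad u_2=t^2/2,\qquad f_j=\sum_n\eta_n\mathcal T_nF_j^{(n)},\qquad g=0.
\]
It has finite seminorm. (When $m=1$, recall that $u_2$ is not a horizontal coordinate.) Define $\g$ to agree with $\Gamma^*$ on $K$ in every coordinate except $z$, and set
\[
z(t)=\sum_{n:\,a_n<t}\eta_n\delta_n^2\qquad\text{for }t\in K.
\]
Thus $z$ increases by $\eta_n\delta_n^2d_i$ across the $i$th gap of $B_n$, and it does not change between consecutive intervals $B_n$.

\smallskip
\emph{Small subsets extend.} Let $X\subseteq K$ with $\#X\le N$. If $n\ge N+2$, there is an index $j(n)\in\{1,\dots,n-1\}$ with $a_n+j(n)h_n\notin X$. For $n<N+2$, put $j(n)=0$. Consider the horizontal curve starting at $0$ which has the same $u_k$ and $f_j$ as $\Gamma^*$ and has
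\[
g=\sum_n\mathcal T_n\Psi^{(n)}_{j(n)}.
\]
Its coordinates $p_{jk}$ and $q_{jk}$ are those of $\Gamma^*$, and $g$ vanishes on $K$. By \eqref{e-horiz}, its $z$ coordinate increases by $\eta_n\delta_n^2\Lambda_i(\Psi^{(n)}_{j(n)})$ across the $i$th gap of $B_n$. Parts (1) and (2) of Lemma~\ref{l-chain} show that this curve agrees with $\g$ on $K$, except possibly at the omitted points. By \eqref{e-sum}, its seminorm is bounded independently of $X$, since only finitely many of the functions $\Psi_0^{(n)}$ are used. Hence $M_N(\g)<\infty$.

\smallskip
\emph{The whole map does not extend.} Suppose a horizontal curve of seminorm $L<\infty$ extends $\g$, and denote its coordinates by $\tilde u_k$, $\tilde f_j$, $\tilde g$, and so on.

When $m=1$, we first reparametrize. Since $\tilde u(t)=t$ on $K$, we have $\tilde u'(0)=1$. Near $0$, then, $\tilde u$ has a $C^{1,\om}$ inverse which fixes the points of $K$. Composing the curve with this inverse and enlarging $L$, we may assume that $\tilde u(t)=t$ near $0$.

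Fix a large $n$, and write $a=a_n$ and $h=h_n$. For $t\in[0,n]$, evaluate the coordinates at $a+ht$ and set
\[
U_1=\frac{\tilde u_1}{h},\qquad U_2=\frac{\tilde u_2-a\tilde u_1}{h^2},\qquad \Phi_j=\frac{\tilde f_j}{\eta_n\delta_n},\qquad \Psi=\frac{\tilde g}{\delta_n}.
\]
For $\Gamma^*$, the same formulas give $U_k'=t^{k-1}$ and $\Phi_j=F_j^{(n)}$. The two curves have the same increments of $p_{jk}$ and $q_{jk}$ across every gap, so \eqref{e-same} holds. The prescribed increments of $z$ give
\begin{equation}\label{e-contra}
\int_{i-1}^i(\Phi_1+\Phi_2)\Psi'=d_i\qquad\text{for all }i.
\end{equation}

Each gap of $B_n$ lies in an interval of length $mh$ containing $m+1$ points of $K$, and $\tilde g$ vanishes on $K$. By \eqref{e-rolle}, $\|\Psi\|_{C^m}\le C(m)L$.

If $m\ge2$, this bounds both $\Psi'$ and $\Psi''$. In this case $\tilde u_1-t$ and $\tilde u_2-t^2/2$ also vanish on $K$ and have seminorms at most $L$. Applying \eqref{e-rolle} to them and enlarging $C(m)$, we get
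\[
|U_k'-t^{k-1}|\le C(m)Lh^{m-2}\om(h)\le n\om(h)\le\varepsilon_n
\]
once $n\ge C(m)L$. If $m=1$, then $U_k'=t^{k-1}$ exactly, and $\Psi'$ has modulus of continuity $L\varpi$.

In both cases, the hypotheses of Lemma~\ref{l-chain}(3) hold when $n$ is large. This contradicts \eqref{e-contra}.
\end{proof}

\subsection{The classification}
Finally, we deduce Theorem~\ref{t-main}.

\begin{proof}
If $s\le2$ or $(m,s)=(1,3)$, apply Theorem~\ref{t-pos}. Otherwise, either $m\ge2$ and $s\ge3$, or $m=1$ and $s\ge4$. Let $\G$ and $\g$ be as in Theorem~\ref{t-neg}, and let $\G'$ be any Carnot group of step $s$, with identity $e$. Then $\G\times\G'$ has step $s$, and the map $(\g,e)$ satisfies $M_N<\infty$ for every $N$. A horizontal $C^{m,\om}$ extension of $(\g,e)$ would project to such an extension of $\g$, so none exists.
\end{proof}

\end{document}
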